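# Exact finite-size solution of the bipartite $z$-matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the maximum $z$-matching on bipartite Erdős–Rényi graphs, where $N$ users compete for servers with $z$ places each. For a Poisson number of users we prove that, at every size, the problem is equivalent in distribution to the ground state of a mean-field magnet in random fields. From this we derive rigorous results at fixed $N$. First, we obtain the amplitude of the $1/N$ correction to the capacity density in closed form. The $1/N$ law holds everywhere except on a line of first-order transitions, where the correction is of order $N^{-1/2}$, and at the critical end point of this line, where it is of order $N^{-2/3}$. We give both amplitudes and the critical scaling functions. Next, we solve the saturable–unsaturable transition found numerically by Kahlke, Fränzle and Hartmann. We obtain its position and scaling function, with $\nu=2$ exactly, and the exponential rate of the saturation probability throughout the unsaturable phase.

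## 1 Introduction

Random optimisation problems often change abruptly from solvable to unsolvable when a parameter of the ensemble is varied [1, 2]. On sparse graphs, the cavity method can frequently locate such a transition in the thermodynamic limit. Finite systems are harder to treat. Their corrections, scaling functions and rare events usually have to be extracted from simulations.

Graph matching is a natural place to look for exact answers. For the weighted problem, finite-size corrections were calculated early on with replicas [3]. For sparse random graphs, Karp and Sipser found the limiting size of a maximum matching and a transition at mean degree $e$ [4]. Their law of large numbers was later extended to general locally tree-like graphs [5]. The fluctuations on non-bipartite Erdős–Rényi graphs are Gaussian [6, 7], although the proof for degrees up to $e$ does not determine the mean to the precision of the fluctuations [7].

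In the *$z$-matching problem*, each user may be assigned to one adjacent server, and each server accepts up to $z$ users. It has been studied with the cavity method [8] and by leaf removal [9]. The leading order of the capacity follows from rigorous laws of large numbers [10, 11]. Kahlke, Fränzle and Hartmann [12] solved large instances numerically. They found a transition of the saturation probability with exponent $\nu\approx2$, and a $1/N$ correction to the capacity density.

Here, we solve this ensemble beyond the leading order. The basis is an identity between distributions that holds at every size (Theorem 1). It yields the finite-size correction for all parameters (Theorems 2 and 3), the scaling function of the saturation transition (Theorem 4), and the exponentially small saturation probability below it (Theorem 5). To our knowledge, the amplitude of the $1/N$ term, the critical laws and the exponential rate were not known for bipartite Erdős–Rényi graphs even for $z=1$.

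The method has several precursors. The proof of Theorem 1 uses the decomposition of Dulmage and Mendelsohn [13]. Its geometric step is close to Postnikov's formula, which expresses the volume of a Minkowski sum of simplices through a Hall-type condition [14]. For the analysis of online algorithms, Dütting, Feldman and Molina recently related matching with Poisson arrivals to scheduling with exponential service demands [15]. We therefore claim no priority for the idea of trading Poisson users for exponential capacities. The distributional identity that we need is proved here from scratch. The anomalous exponents that we find are familiar from mean-field random-field magnets [16, 17].

Section 2 defines the model and Section 3 establishes the mapping. Section 4 contains the results, and Section 5 a summary with open questions. No simulations were performed. Our own numbers are evaluations of the stated formulas.

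## 2 Model

### 2.1 $z$-matching

We consider a bipartite graph with $N$ users and a set $B$ of $S$ servers, and write $\eta=N/S$. A $z$-matching is a set of edges that touches each user at most once and each server at most $z$ times. The *capacity* $C$ is the largest size of such a set, and $D=N-C$ counts the unserved users. As in Ref. [12], for $0<\gamma\le1$ the saturation probability is

$$p_{\rm sat}=\Pr(C\ge\gamma C_{\max}),\qquad C_{\max}=\min(N,zS).$$

For $T\subseteq B$, let $n(T)$ be the number of users all of whose neighbours lie in $T$, including isolated users. The defect form of Hall's theorem [18] gives

$$D=\max_{T\subseteq B}f(T),\qquad f(T)=n(T)-z|T|. \tag{1}$$

The function $f$ is supermodular, i.e., $f(T\cup Y)+f(T\cap Y)\ge f(T)+f(Y)$. Hence it has a largest maximiser $\mathcal T$. For any supermodular function, $T$ is the largest maximiser if and only if

- (i) $f(Y)\le f(T)$ for all $Y\subseteq T$, and
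- (ii) $f(T\cup Y)<f(T)$ for all non-empty $Y\subseteq B\setminus T$.

Necessity is clear. Sufficiency follows because (i) and supermodularity give $f(Y)\le f(T\cup Y)$ for every $Y$.

Suppose a user with neighbourhood $I$ is added. By (1), $D$ grows by one if $I\subseteq\mathcal T$ and is unchanged otherwise. In both cases the old set $\mathcal T$ remains a maximiser, so $\mathcal T$ can only grow. Taking for $I$ a single server shows that $\mathcal T$ consists of the servers that are full in every maximum $z$-matching. We call them *blocked*.

### 2.2 Random graphs

In the Erdős–Rényi ensemble each edge is present independently with probability $p=k/S$. The mean degrees are $k$ for users and $q=\eta k$ for servers. We put

$$\kappa=-S\ln(1-p)=k+k^2/(2S)+O(S^{-2}).$$

At fixed $S$ and $p$, one more user raises the average $\langle D\rangle$ by $\langle(1-p)^{S-|\mathcal T|}\rangle$. Since $\mathcal T$ grows, $\langle D\rangle$ is convex in $N$.

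We also use *Poisson ensembles*. For each $I\subseteq B$, the number of users with neighbourhood $I$ is an independent Poisson variable with mean $r_I\ge0$. We write $m(T)=\langle n(T)\rangle=\sum_{I\subseteq T}r_I$. An Erdős–Rényi graph with a Poisson number ${\rm Po}(aS)$ of users is the special case

$$m(T)=aS\,e^{-\kappa(1-|T|/S)}. \tag{2}$$

Throughout, $Z$ is a standard Gaussian variable with distribution function $\Phi$, and $t_+=\max(t,0)$. The letters $K$ and $c$ denote positive constants independent of $S$.

## 3 Methods

### 3.1 Mapping to a random-field magnet

Give each server $j$ an independent random field $\tau_j$ with the Gamma density $g(\tau)=\tau^{z-1}e^{-\tau}/(z-1)!$. With $\tau(T)=\sum_{j\in T}\tau_j$, define

$$W=\max_{T\subseteq B}\,[m(T)-\tau(T)].$$

Let $T^*$ be the maximiser, which is almost surely unique. No random graph enters this problem. In the case (2), $-W$ is the ground-state energy of a mean-field ferromagnet, and $T^*$ is its set of up spins.

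**Theorem 1.** *In every Poisson ensemble, $(\mathcal T,D)$ has the same distribution as $(T^*,{\rm Po}(W))$. That is, for all $T\subseteq B$ and $u>0$,*

$$\langle u^D\,\mathbf 1_{\mathcal T=T}\rangle=\langle e^{(u-1)W}\,\mathbf 1_{T^*=T}\rangle. \tag{3}$$

*Proof.* As in Ref. [12], replace each server by $z$ clones, and split its field into $z$ independent exponential variables. In both problems a maximiser contains all clones of a server or none. We may therefore assume $z=1$. Isolated users add an independent ${\rm Po}(r_\emptyset)$ variable to $D$ and the constant $r_\emptyset$ to $W$, so we may also assume $r_\emptyset=0$.

We first show by induction on $S$ that $\mathcal T$ and $T^*$ have the same law. For a given $T$, consider two smaller Poisson ensembles. The *inner* one has the servers $T$ and the users with $I\subseteq T$. The *outer* one has the servers $B\setminus T$ and all other users, with neighbourhoods $I\setminus T$.

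Condition (i) says that all inner servers are blocked, and (ii) says that no outer server is blocked. These events are independent. The function $m(T)-\tau(T)$ is also supermodular, and the event $T^*=T$ factorises in the same way, with the same two smaller ensembles. By induction,

$$\Pr(\mathcal T=T)=\Pr(T^*=T)\qquad\text{for }T\ne\emptyset,B.$$

Now multiply all $r_I$ by $a>0$, indicate this by a subscript, and let $M=m(B)$ be the unscaled total. By normalisation,

$$\Pr\nolimits_a(\mathcal T=\emptyset)-\Pr\nolimits_a(T^*=\emptyset)=\Pr\nolimits_a(T^*=B)-\Pr\nolimits_a(\mathcal T=B). \tag{4}$$

The event $\mathcal T=B$ requires at least $S$ users, and $T^*=B$ requires $\tau(B)\le aM$. Thus the right side is $O(a^S)$ as $a\to0$.

The event $\mathcal T=\emptyset$ requires fewer than $S$ users. Thus $e^{aM}\Pr_a(\mathcal T=\emptyset)$ is a polynomial in $a$ of degree less than $S$.

Up to a null set, $T^*=\emptyset$ means that $\tau(Y)\ge a\,m(Y)$ for all $Y$. By the max-flow min-cut theorem, this holds exactly when each amount $ar_I$ can be divided among the servers in $I$ such that no server $j$ receives more than $\tau_j$. In other words,

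$$\tau\in aP+\mathbb R_+^S,\qquad P=\sum_I r_I\Delta_I,$$

where $\Delta_I$ is the simplex spanned by the unit vectors indexed by $I$. The slice of this region at $\tau(B)=aM+h$ is $aP+h\Delta_B$. Therefore

$$e^{aM}\Pr\nolimits_a(T^*=\emptyset)=\int_0^\infty e^{-h}\,{\rm vol}(aP+h\Delta_B)\,dh,$$

with the volume measured in the first $S-1$ coordinates. By Minkowski's theorem [19], this volume is a homogeneous polynomial of degree $S-1$ in $(a,h)$.

Hence $e^{aM}$ times the left side of (4) is a polynomial of degree less than $S$ which is $O(a^S)$. It vanishes, and so do both sides of (4). The same argument covers $S=1$, so the induction is complete.

Finally, we insert the weights. On the event $\mathcal T=T$ we have $D=n(T)-|T|$. Weighting by $u^{n(T)}$ multiplies the inner intensities by $u$, so the left side of (3) equals

$$u^{-|T|}\,e^{(u-1)m(T)}\,\Pr\nolimits_u(\text{i})\,\Pr(\text{ii}).$$

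On the right side we have $W=m(T)-\tau(T)$. Substituting $\tau_j\to\tau_j/u$ for $j\in T$ gives the same expression, with the probabilities of (i) and (ii) taken for the magnet. These agree by the first part. ∎

### 3.2 Reduction to one variable

For the ensemble (2) we use the Legendre representation

$$ae^{-\kappa(1-x)}=\max_{\lambda>0}\,[\lambda x-R_{a,\kappa}(\lambda)],\qquad R_{a,\kappa}(\lambda)=\lambda+\frac\lambda\kappa\Big(\ln\frac\lambda{a\kappa}-1\Big).$$

Exchanging the maxima over $T$ and $\lambda$ gives, without approximation,

$$W=\max_{\lambda>0}\Big[\sum_{j\in B}(\lambda-\tau_j)_+-S\,R_{a,\kappa}(\lambda)\Big]. \tag{5}$$

The maximum is attained at

$$\hat\lambda=a\kappa\,e^{-\kappa(1-|T^*|/S)}\in[a\kappa e^{-\kappa},a\kappa]. \tag{6}$$

### 3.3 Fixed number of users

Multiplied by $e^{aS}$, Eq. (3) is the exponential generating function in $N$ of the fixed-$N$ ensembles, so it determines them exactly. The Poisson fluctuations of $N$ contribute at the orders we want to calculate. The following lemma removes them.

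**Lemma.** *Let $\varphi$ be a function of the number of users, depending on $S$ and interpolated linearly. For $s\ge-\sqrt N$ put*

$$\psi_S(s)=\varphi(N+s\sqrt N),\qquad\Psi_S(s)=\big\langle\varphi\big({\rm Po}(N+s\sqrt N)\big)\big\rangle.$$

*Suppose that $N\to\infty$, that $\Psi_S\to\Psi$ pointwise, and that either*

*(a) $\varphi$ is increasing with values in $[0,1]$, or*

*(b) $\varphi$ is convex and $\Psi_S(s)\le K(1+s^2)$.*

*Then there is a function $\psi$ of polynomial growth, unique almost everywhere, with $\langle\psi(s+Z)\rangle=\Psi(s)$. It is increasing or convex, respectively, and $\psi_S\to\psi$ at its continuity points.*

*Proof.* We have $\Psi_S(s)=\langle\psi_S(s+Z_S)\rangle$, where $Z_S$ is centred, tends to $Z$ in distribution and has bounded fourth moments. In case (a), Helly's theorem provides convergent subsequences of $\psi_S$.

In case (b), Jensen's inequality gives $\psi_S(s)\le K(1+s^2)$. If $\psi_S(0)$ were unbounded below, the inequality $2\psi_S(s)\le\psi_S(0)+\psi_S(2s)$ would make $\Psi_S(0)$ unbounded below. So convexity gives $|\psi_S(s)|\le K'(1+s^2)$, and subsequences converge locally uniformly.

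In both cases every limit satisfies $\langle\psi(s+Z)\rangle=\Psi(s)$. Gaussian convolution is injective on functions of polynomial growth, so the limit is unique. ∎

We will apply case (a) to probabilities with $\Psi(s)=\Phi((s-b)/\varsigma)$. The slope of $\langle\psi(s+Z)\rangle$ is at most $1/\sqrt{2\pi}$, so $\varsigma\ge1$, and

$$\psi(s)=\Phi\big((s-b)/\sqrt{\varsigma^2-1}\big). \tag{7}$$

For $\varsigma=1$ this is a step function.

*A step is impossible for events that depend only on $C$ and $\mathcal T$.* Indeed, these quantities ignore isolated users. The number of non-isolated users is binomial, and for two fixed values of $s$ its two distributions keep an overlap bounded away from zero. So the probability cannot tend to 0 for one value of $s$ and to 1 for the other.

## 4 Results

### 4.1 Comparison with previous results

Let $G(\lambda)=\int_0^\lambda g=\Pr({\rm Po}(\lambda)\ge z)$, and define

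$$F(\lambda)=\langle(\lambda-\tau)_+\rangle-R_{\eta,k}(\lambda),\qquad d=\max_{\lambda>0}F(\lambda).$$

Apply the law of large numbers to (5), and recall that each user changes $D$ by at most one. This gives

$$C/N\to c_\infty=1-d/\eta$$

in probability, recovering the known leading order [10, 11]. We have

$$F'=G(\lambda)-1-\frac1k\ln\frac\lambda q,\qquad F''=\frac{\theta-1}{k\lambda},\qquad\theta(\lambda)=\frac{k\lambda^ze^{-\lambda}}{(z-1)!}.$$

At a maximiser we write $x=G(\lambda)$, $y=\lambda/q$ and $\mu=k(1-x)$. The condition $F'=0$ reads $y=e^{-\mu}$, which is the fixed-point equation of the cavity approach [8, 9]. By (6), $x$ is the limiting fraction of blocked servers when the maximiser is unique.

The function $\theta$ has a single maximum, $\theta(z)=k/k_*$, where

$$k_*=(z-1)!\,e^z/z^z.$$

Thus $F$ is strictly concave for $k\le k_*$. For $k>k_*$ it is concave, then convex, then concave. Changing $\eta$ adds a linear function to $F$. Moreover, a maximum with $F''=0$ must have $F'''=0$, which forces $\lambda=z$ and $k=k_*$. This leaves three kinds of points $(\eta,k)$:

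- **Coexistence line.** For each $k>k_*$ there is exactly one value $\eta_0(k)$ at which $F$ has two maximisers $\lambda_-<\lambda_+$. Here the blocked fraction jumps from $x_-$ to $x_+$.
- **Critical point.** At $k=k_*$ and $\eta_*=(z/k_*)\,e^{k_*(1-G(z))}$, the maximiser is $\lambda=z$ and $\theta=1$. For $z=1$ this is $(\eta_*,k_*)=(1,e)$. For $z=2$ it is $(8e^{-5/4},e^2/4)$.
- **Regular points.** Everywhere else the maximiser is unique and $\theta<1$.

### 4.2 Finite-size behaviour

In the following theorems $S\to\infty$. The quantities $F$, $d$ and $c_\infty$ are evaluated at the actual values of $\eta=N/S$ and $k$, which may depend on $S$.

**Theorem 2.** *(a) If $(\eta,k)$ converges to a regular point, then*

$$\langle C/N\rangle=c_\infty+\frac{\alpha_1+o(1)}N,\qquad\alpha_1=\frac{\lambda\mu}2-\frac{\lambda\mu x-y\theta}{2(1-\theta)}. \tag{8}$$

*(b) If $k>k_*$ is fixed and $N=\eta_0(k)S+O(1)$, then*

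$$\langle C\rangle=Nc_\infty-\sigma_0\sqrt{S/(2\pi)}+o(\sqrt S),$$

*where*

$$\sigma_0^2={\rm Var}\big[(\lambda_+-\tau)_+-(\lambda_--\tau)_+\big]-\eta\,(y_+-y_-)^2>0.$$

Near the critical point we obtain a Landau theory in a random field.

**Theorem 3.** *Suppose that $S^{1/3}(k/k_*-1)\to t$ and $S^{1/2}F'(z)\to h$. Then*

$$\sigma_*^2=G(z)\,(1-G(z))-\frac1{k_*^2\eta_*}$$

*is positive. With*

$$\mathcal L(v)=(h+\sigma_*Z)\,v+\frac t2v^2-\frac{k_*^2z}{24}v^4,$$

*we have*

$$S^{1/6}\big(|\mathcal T|/S-G(z)\big)\to\arg\max\mathcal L\quad\text{in distribution},$$

$$\langle D\rangle=SF(z)+k_*z\,\langle\max\mathcal L\rangle\,S^{1/3}+o(S^{1/3}).$$

*In particular, for $k=k_*$ and $N=\eta_*S+O(1)$,*

$$\langle C\rangle=Nc_\infty-\tfrac34\,(6k_*z^2\sigma_*^4)^{1/3}\,\langle|Z|^{4/3}\rangle\,S^{1/3}+o(S^{1/3}). \tag{9}$$

*Proof of Theorems 2 and 3.* Take the Poisson ensemble with $aS=N+s\sqrt N$, first for $|s|\le\sqrt N/2$. By (6), $\lambda$ can be restricted to a fixed compact subinterval of $(0,\infty)$.

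Let $G_S$ be the empirical distribution function of the fields, and $\beta_S=\sqrt S\,(G_S-G)$. By Donsker's theorem, $\beta_S$ converges to a continuous centred Gaussian process $\beta$ with ${\rm Var}\,\beta(\lambda)=G(\lambda)(1-G(\lambda))$. By the Dvoretzky–Kiefer–Wolfowitz inequality, all moments of the supremum norm $\|\beta_S\|$ are bounded [20].

Expanding in $\kappa-k$, the function maximised in (5) equals, uniformly in $\lambda$,

$$SF(\lambda)+\sqrt S\int_0^\lambda\beta_S+\frac{S\lambda}k\ln\Big(1+\frac s{\sqrt N}\Big)+\frac\lambda2\ln\frac\lambda q+O\Big(\frac{1+|s|}{\sqrt S}\Big).$$

Let $\lambda_0$ be the maximiser of $F$ in the regular case, $\lambda_-$ on the coexistence line, and $z$ in the critical case. Put

$$\ell(s)=SF(\lambda_0)+s\sqrt N\,\frac{\lambda_0}q,\qquad X=W-\ell(s)-\sqrt S\int_0^{\lambda_0}\beta_S.$$

By Theorem 1, $\langle X\rangle=\langle D\rangle-\ell(s)$. Furthermore,

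$$X=\max_\lambda\Big\{S[F(\lambda)-F(\lambda_0)]+\sqrt S\int_{\lambda_0}^\lambda\xi_S+\frac\lambda2\ln\frac\lambda q\Big\}-\frac{\lambda_0s^2}{2q}+O\Big(\frac{1+|s|^3}{\sqrt S}\Big). \tag{10}$$

Here $\xi_S=\beta_S+(\sqrt S/k)\ln(1+s/\sqrt N)$, which converges to $\xi=\beta+s/(k\sqrt\eta)$.

In each case we find an exponent $\epsilon\ge0$ such that

$$|X|\le KS^\epsilon\,(1+s^2+\|\beta_S\|^2). \tag{11}$$

Convergence in distribution of $S^{-\epsilon}X$ then implies convergence of its average to a limit $\Psi(s)$. We apply part (b) of the Lemma to the convex function $S^{-\epsilon}(\langle D\rangle-\ell)$. Its growth condition follows from (11) for $|s|\le\sqrt N/2$. For larger $|s|$ it is immediate, because $\langle D\rangle$ and $\ell(s)$ are then both $O(s^2)$.

*Regular points.* We have $F(\lambda)-F(\lambda_0)\le-c(\lambda-\lambda_0)^2$. This gives (11) with $\epsilon=0$, and confines the maximiser in (10) to a distance of order $S^{-1/2}$ from $\lambda_0$. Maximising the quadratic expansion, and writing $\lambda$ for $\lambda_0$, we get

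$$X\to\frac{k\lambda\,\xi(\lambda)^2}{2(1-\theta)}-\frac{\lambda\mu}2-\frac{ys^2}2.$$

Since $\langle\xi(\lambda)^2\rangle=x(1-x)+s^2/(k^2\eta)$,

$$\Psi(s)=\frac{\lambda\mu x+y\theta s^2}{2(1-\theta)}-\frac{\lambda\mu}2.$$

The function $\psi$ is obtained by replacing $s^2$ with $s^2-1$. Thus $\psi(0)=-\alpha_1$, which proves (8).

*Coexistence line.* Now (11) holds with $\epsilon=1/2$, and only the neighbourhoods of $\lambda_\pm$ compete. Let $V$ be the variance appearing in $\sigma_0^2$. Then

$$S^{-1/2}X\to\Big(\int_{\lambda_-}^{\lambda_+}\xi\Big)_+,\qquad\int_{\lambda_-}^{\lambda_+}\xi\overset{d}{=}\sqrt V\,Z+\sqrt\eta\,(y_+-y_-)\,s.$$

By (6), the probability of $|\mathcal T|>S(x_-+x_+)/2$ tends to the probability that this integral is positive. Since (7) cannot be a step, $\sigma_0^2>0$. Hence

$$\psi(s)=\big\langle\big(\sigma_0Z+\sqrt\eta\,(y_+-y_-)s\big)_+\big\rangle,\qquad\psi(0)=\sigma_0/\sqrt{2\pi}.$$

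*Critical window.* Near $\lambda=z$,

$$\theta=\frac k{k_*}\Big[1-\frac{(\lambda-z)^2}{2z}+O(|\lambda-z|^3)\Big].$$

On the whole interval, $\theta\le(k/k_*)[1-c(\lambda-z)^2]$. Integrating $F''$ twice gives

$$F(\lambda)-F(z)\le KS^{-1/2}|\lambda-z|+KS^{-1/3}(\lambda-z)^2-c(\lambda-z)^4.$$

This yields (11) with $\epsilon=1/3$, and confines $\hat\lambda-z$ to the order $S^{-1/6}$. Set $\lambda=z+k_*z\,vS^{-1/6}$. The braces in (10), divided by $k_*zS^{1/3}$, converge locally uniformly in distribution to

$$(h+\xi(z))\,v+\frac t2v^2-\frac{k_*^2z}{24}v^4.$$

The maximiser $\hat v$ is almost surely unique, has no atoms, and is an increasing function of $\xi(z)$. By (6), $S^{1/6}(|T^*|/S-G(z))\to\hat v$.

Each event $\hat v>v_0$ therefore has a probability of the form $\Phi((s-b)/\varsigma)$, with $\varsigma^2=k_*^2\eta_*G(z)(1-G(z))$. Since (7) cannot be a step, $\varsigma>1$, i.e., $\sigma_*^2>0$. Both parts of the Lemma now replace the variance of $\beta(z)$ by $\sigma_*^2$. This proves the two limits. Maximising $\mathcal L$ at $t=h=0$ gives (9). ∎

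For standard matching with $N=S$ and $k=e$, we have $\sigma_*^2=(e-2)/e^2$, and (9) becomes

$$\langle C\rangle=(2-3/e)\,N-(0.334\ldots+o(1))\,N^{1/3}.$$

Thus the $1/N$ law observed in Ref. [12] is correct at all regular points, but it is not universal.

Table 1 compares (8) with the fits of Ref. [12]. The limits $c_\infty$ agree. The fitted amplitudes are smaller than the exact ones, in one case by 30%. Presumably a fit with a single correction term absorbs higher orders from small systems, but we have not tested this.

**Table 1.** Exact values and the fits of Ref. [12] for $k=1$.

| $\eta$ | $z$ | $c_\infty$ | fit | $\alpha_1$ | fit |
|---|---|---|---|---|---|
| 2 | 2 | 0.60091 | 0.60089(2) | 0.35 | 0.32(1) |
| 4 | 2 | 0.46663 | 0.466631(9) | 0.17 | 0.118(8) |
| 4 | 4 | 0.62563 | 0.62561(2) | 0.72 | 0.70(2) |

### 4.3 Phase transition

We begin with a formula for $p_{\rm sat}$ that holds at every size.

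**Corollary.** *For $\gamma=1$ and $N\ge zS$,*

$$p_{\rm sat}=\big\langle\Pr({\rm Bin}(N,\rho)\ge zS)\big\rangle,\qquad\rho=\min_{\emptyset\ne Y\subseteq B}\frac{[1-(1-p)^{|Y|}]\,\tau(B)}{\tau(Y)}.$$

*Proof.* We have $C=zS$ exactly when $\mathcal T=B$. By (i), $T^*=B$ exactly when $\tau(B)\le aS\rho$. The variable $\rho\le1$ depends only on the ratios of the fields. It is therefore independent of $\tau(B)$, which is a Gamma variable of shape $zS$. So the probability of $T^*=B$ is $\langle\Pr({\rm Po}(aS\rho)\ge zS)\rangle$. This is the Poisson average over $N$ of the stated expression, and comparing powers of $a$ completes the proof. ∎

For example, a perfect matching exists for $z=1$ and $N=S$ with probability $\langle\rho^N\rangle$. For $N=2$ this evaluates to $2p^2-p^4$, as it must.

Next, we turn to large systems at fixed $\eta$. At every maximiser, $\partial_kF=-\lambda(1-x)/k<0$. Hence $c_\infty$ is continuous and strictly increasing in $k$, and $\partial_kc_\infty=y(1-x)$ at regular points. Undoing the Legendre transformation gives

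$$d=\max_{0\le x\le1}\Big[\eta e^{-k(1-x)}-\int_0^xG^{-1}\Big],$$

which shows that $c_\infty$ runs from 0 to $\min(1,z/\eta)$. For $\gamma<1$, the transition is therefore located at the unique solution $k_c$ of

$$c_\infty(k_c)=\gamma\min(1,z/\eta). \tag{12}$$

For $\gamma=1$ we put $k_c=\infty$.

**Theorem 4.** *Let $\gamma<1$, let $(\eta,k_c)$ be regular, and let $N=\eta S+O(1)$. For $k=k_c+b/\sqrt N$,*

$$p_{\rm sat}\to\Phi(b/\omega),\qquad\omega=\frac{\sigma}{\sqrt\eta\,y(1-x)},$$

*where*

$$\sigma^2=d+{\rm Var}\,(\lambda-\tau)_+-\eta y^2>0.$$

*Proof.* In the regular case of the preceding proof, $X$ is bounded in probability. So $(W-Sd)/\sqrt S$ is asymptotically Gaussian, with mean $y\sqrt\eta\,s$ and variance ${\rm Var}(\lambda-\tau)_+$. Passing to $D={\rm Po}(W)$ adds $d$ to the variance.

Apply (7) to the events $D>Sd+b'\sqrt S$. This shows that, at fixed $N$, $(D-Sd)/\sqrt S\to\sigma Z$ with $\sigma^2\ge0$.

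If $\sigma$ vanished, then with $N+s\sqrt N$ users we would have $C=N-Sd+(1-y)s\sqrt N+o(\sqrt N)$ in probability. Since $y<1$, the probability of $C\ge N-Sd$ would form a step, which is impossible.

Finally, $Nc_\infty(k)-\gamma C_{\max}=y(1-x)\,b\sqrt N+O(1)$, which gives the claim. ∎

Thus $\nu=2$ exactly, and the master curve of the data collapse in Ref. [12] is an error function. The maximum of the variance $p_{\rm sat}(1-p_{\rm sat})$ lies at $k_c+o(N^{-1/2})$. So the coefficient $\beta_1$ of $N^{-1/2}$, fitted there for the peak position, is asymptotically zero.

Table 2 lists the three cases simulated in Ref. [12], all of which are regular. The estimates agree with (12) within about one error bar, except for the second peak estimate, which is too small by $3.5\times10^{-4}$.

**Table 2.** Exact values for $\gamma=0.9$ and the two estimates of $k_c$ from Ref. [12].

| $\eta$ | $z$ | $k_c$ | $\omega$ | data collapse | variance peak |
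|---|---|---|---|---|---|
| 2 | 2 | 2.3856 | 2.78 | 2.3863(9) | 2.38566(3) |
| 4 | 2 | 0.8852 | 1.43 | 0.8852(4) | 0.88487(2) |
| 4 | 4 | 2.3107 | 2.96 | 2.312(1) | 2.31068(4) |

The mapping also determines $p_{\rm sat}$ far below the transition, where direct sampling sees no saturated graphs. For $a>0$ and $0<u\le1$ define

$$\Lambda(a,u)=\min_\zeta\Big\{\ln\Big\langle e^{-(1-u)\int(\lambda-\tau)_+\,d\zeta(\lambda)}\Big\rangle+(1-u)\int R_{a,k}\,d\zeta\Big\}. \tag{13}$$

Here $\zeta$ runs over the probability measures on $(0,\infty)$ supported on at most two points. This is a minimum over three real parameters.

**Theorem 5.** *Let $0<\gamma\le1$, $k<k_c$ and $N/S\to\eta$, and put $\delta=\eta-\gamma\min(\eta,z)$. Then $S^{-1}\ln p_{\rm sat}\to-\Omega(\delta)<0$, where*

$$-\Omega(\delta)=\inf_{a>0,\ 0<u\le1}\Big[\Lambda(a,u)-\delta\ln u+a-\eta+\eta\ln\frac\eta a\Big]. \tag{14}$$

*Proof.* Saturation means $D\le(\delta+o(1))S$, and $k<k_c$ means $\delta<d$.

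*Generating function.* For a distribution $Q$ on $[0,\infty)$, let $\mathcal K(Q)$ be its relative entropy with respect to $g$, and let

$$w_a(Q)=\max_\lambda\Big[\int(\lambda-\tau)_+\,dQ(\tau)-R_{a,k}(\lambda)\Big].$$

The maximum is attained in $[ake^{-k},ak]$, so $w_a$ is bounded and weakly continuous. By (5), $W/S$ equals $w_a$ of the empirical distribution of the fields, up to $O(1/S)$. Theorem 1, together with the theorems of Sanov and Varadhan [21], gives for ${\rm Po}(aS)$ users and every $u>0$

$$\lim S^{-1}\ln\langle u^D\rangle=\max_Q\,[(u-1)w_a(Q)-\mathcal K(Q)]. \tag{15}$$

Let $u<1$. Write the maximum over $\lambda$ as a maximum over probability measures $\zeta$ on the compact interval. The resulting expression is concave in $Q$ and linear in $\zeta$, so the minimax theorem [22] applies. The Gibbs variational principle then turns (15) into (13), at first with general $\zeta$.

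At a saddle point, $Q$ has the density

$$Q'(\tau)\propto g(\tau)\,e^{-(1-u)\int(\lambda-\tau)_+\,d\zeta(\lambda)},$$

and $\zeta$ is supported on the maximisers in the definition of $w_a(Q)$. The function maximised there has second derivative $(\lambda Q'(\lambda)-1/k)/\lambda$. Since $\lambda Q'(\lambda)$ is strictly log-concave, this derivative is positive on at most one interval. There are thus at most two maximisers, and (15) equals (13). For $u>1$ we define $\Lambda$ by (15).

*Upper bound.* For $u\le1$, Markov's inequality gives

$$p_{\rm sat}\le\frac{u^{-(\delta+o(1))S}\,\langle u^D\rangle}{\Pr({\rm Po}(aS)=N)}.$$

This proves the upper bound in (14). As $u\uparrow1$, the optimal $Q$ in (15) tends to the Gamma law. For $a=\eta$ the bracket in (14) is therefore $-(1-u)(d-\delta)+o(1-u)$. Hence $\Omega(\delta)>0$.

*Lower bound for $\gamma<1$.* Take $N'={\rm Po}(S)$ users. The limiting cumulant generating function of $(N',D)$ is the finite convex function

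$$\Xi(t_1,t_2)=e^{t_1}-1+\Lambda(e^{t_1},e^{t_2}).$$

It is differentiable for $t_2<0$. The derivative in $t_2$ exists because the maximiser in (15) is unique, by strict concavity. For $t_1$, note that $w_a(Q)$ is jointly convex in $(\ln a,Q)$. So $\Lambda$ is concave in $t_1$ while $\Xi$ is convex, which excludes a kink.

Up to the constant $1-\eta+\eta\ln\eta$, the bracket in (14) equals $\Xi-t_1\eta-t_2\delta$. This tends to infinity with $|t_1|+|t_2|$. Indeed, $(\eta-z)_+<\delta<\eta$, so all admissible values of $(N',D)/S$ near $(\eta,\delta)$ can be realised using only users of degree zero and one, with probability at least $e^{-KS}$.

The infimum in (14) is thus attained. Since it is negative, the minimiser has $t_2<0$, and there $\nabla\Xi=(\eta,\delta)$. The Gärtner–Ellis lower bound [21] therefore applies to every neighbourhood of $(\eta,\delta)$.

Divide by the Poisson weight of $N'$, and recall that each user changes $D$ by at most one. For every $\delta'>\delta$ we obtain, at fixed $N$,

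$$\liminf S^{-1}\ln\Pr(D\le\delta'S)\ge-\Omega(\delta).$$

This holds for all $\delta\in((\eta-z)_+,d)$. On this interval $\Omega$ is finite and convex, hence continuous, and the claim follows.

*Lower bound for $\gamma=1$.* Consider a graph with $C=C_{\max}-l$ and at most $KS$ edges. Fix a maximum $z$-matching, and choose $l$ unserved users and $l$ free places. No edge joins these users to these places. Adding edges along a bijection produces at least $l!/z^l$ different saturated graphs.

Each of them is at least $p^l$ times as probable as the original graph, and arises from at most $\binom{KS+l}{l}$ originals. Hence

$$p_{\rm sat}\ge\frac{l!\,(p/z)^l}{\binom{KS+l}{l}}\,\Pr\big(C=C_{\max}-l,\ \text{at most }KS\text{ edges}\big).$$

For $l\le\varepsilon S$ the prefactor is at least $e^{-O(\varepsilon\ln(1/\varepsilon))S}$. Users of degree zero and one again show that $p_{\rm sat}\ge e^{-O(S)}$, so $\Omega(\delta)$ is finite, and for large $K$ the restriction on the edges is negligible. Now sum over $l\le\varepsilon S$, use the previous case together with $\Omega(\delta+\varepsilon/2)\le\Omega(\delta)$, and let $\varepsilon\to0$. ∎

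### 4.4 Relation to algorithms

In Ref. [12], the transition for $\gamma=0.9$ was found close to changes in the behaviour of two algorithms. By (12), $k_c$ increases strictly from 0 to $\infty$ as $\gamma$ runs through $(0,1)$. The algorithms do not depend on $\gamma$. An algorithmic threshold can therefore coincide with $k_c$ for at most one value of $\gamma$.

For $\eta=z=2$, the function $F$ acquires a second local maximum at $k\approx2.42$, close to $k_c=2.3856$. In the theory of leaf removal, such a second solution signals the appearance of a core [9]. This would explain the observed proximity, but we have not proved that the two algorithms change their behaviour there.

## 5 Summary and outlook

We have mapped the bipartite $z$-matching with a Poisson number of users exactly onto a mean-field random-field magnet, and transferred the solution to fixed $N$. The correction to the capacity density is of order $N^{-1}$ at regular points, $N^{-1/2}$ on the coexistence line and $N^{-2/3}$ at the critical point, with explicit amplitudes. The saturation transition has $\nu=2$ at regular points, and $p_{\rm sat}$ decays below it with the rate (14). The critical point of the blocked servers is a different transition. It does not depend on $\gamma$, and its window along the coexistence line has width $N^{-1/3}$.

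We have not determined the exponential rate of $1-p_{\rm sat}$ in the saturable phase at fixed $N$. The concavity used in Theorem 5 is lost there.

Theorem 1 holds for any distribution of user neighbourhoods, so the same approach should apply to fixed user degrees, as in cuckoo hashing, and to spatial networks. It would also be interesting to know whether a similar mapping exists when the server degrees are prescribed as well.
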